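\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\lolli}{\multimap}
\newcommand{\with}{{\&}}
\newcommand{\here}{{\downarrow}}
\newcommand{\acc}{\prec^{*}}
\newcommand{\fwd}[2]{[#1{\leftrightarrow}#2]}
\newcommand{\out}[2]{#1\langle #2\rangle}
\newcommand{\bout}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ret}{\mathsf{ret}\,}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\cpy}{\mathsf{copy}}
\newcommand{\id}{\mathsf{id}}
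\newcommand{\Lr}{\mathsf{L}}
\newcommand{\Rr}{\mathsf{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rl}[4]{(#1) & \dfrac{#2}{#3} & #4\\[2.7ex]}

\title{Domain-Aware Session Types by Counting Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caires, P\'erez, Pfenning and Toninho introduced session types based on hybrid
linear logic. Their main result is that typing guarantees type preservation,
global progress, termination, and respect for an accessibility relation between
domains. Its proof goes through labeled transitions, a family of reduction
lemmas, and linear logical relations. We give a short, self-contained proof
that needs none of these. Types are read as sets, and typing derivations as
functions that return a value and a natural number. One case analysis shows
that a reduction keeps the type and the value, and lowers the number by one.
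For a closed program, the number is the exact length of every maximal run.

One correction is necessary. The published subtyping rules for choice do not
preserve typing under forwarding. We give a counterexample and add the two
missing rules. Since this only enlarges the type system, the other guarantees
follow for the published system too.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper gives a direct proof of the correctness of \emph{domain-aware session
types}~\cite{CPPT19}. In that discipline every session lives in a domain, such
as a location or a level of trust. Processes can exchange domains and move
sessions between them, subject to an accessibility relation. The main result
of~\cite[Theorems 3.3--3.7]{CPPT19} is that well-typed processes stay well
typed, do not deadlock, terminate, and communicate only with accessible
domains.

The original argument adapts several earlier developments. For preservation,
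reductions are decomposed into labeled transitions, and there is a lemma for
each connective, proved by simultaneous induction on two derivations. Progress
follows~\cite{CP10,CPT16}. Termination adapts the linear logical relations
of~\cite{PCPT14,CPPT13}. The difficulty lies in servers: calling a server copies
its body, and servers can be passed as arguments, so the size of a process says
little about its running time.

As an illustration, consider a process that receives a server and calls it
twice:
\[
\mathit{Twice}\;\triangleq\; z(x).\,x(u).\,\bout{u}{y}.\,\bout{u}{y'}.\,\zero
\qquad\text{offering } z:\,!\one\lolli\one .
\]
No number bounds the work that $\mathit{Twice}$ causes, but a \emph{function}
describes it exactly. If one run of the server's body takes $m$ steps, then the
first input is followed by $3+2m$ steps. Such a function can be read off any
typing derivation $\D$, rule by rule. We write it $\sem{\D}$, and prove that
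each reduction turns $\D$ into a derivation $\D'$ of the same type with
\begin{equation}\label{eq:main}
\sem{\D}=1+\sem{\D'} .
\end{equation}
The existence of $\D'$ is type preservation, and the equation is termination.
Counting with higher-order functions is an idea of Gandy~\cite{Gandy80} and
de~Vrijer~\cite{deVrijer87}. Here it takes a particularly simple form, because
processes do not reduce under prefixes and running processes are never copied
or discarded. Plain sets suffice, with no orders, no monotonicity conditions,
and no relation between processes and values.

\paragraph{Contributions}
\begin{enumerate}
\item We interpret the whole type system in sets (\S\,\ref{s:types}), with one
short expression for each typing rule. Domains play no part in this
interpretation.
\item We prove~\eqref{eq:main} and derive the four guarantees
(\S\,\ref{s:results}). Derivations are flattened into lists, on which
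accessibility is a single condition. A table of eight rows then checks
preservation and termination together. Progress follows by inspecting the same
list. No normalization or cut-elimination theorem is used.
\item We show that type preservation is false for the rules as printed
in~\cite{CPPT19}, and that it fails only at forwarding steps
(Example~\ref{ex:counter} and Remark~\ref{r:published}). Two additional rules
restore it.
\end{enumerate}
We recall the calculus in \S\,\ref{s:proc}, discuss related work in
\S\,\ref{s:related}, and conclude in \S\,\ref{s:concl}.
Appendix~\ref{app} proves two routine syntactic facts. The paper~\cite{CPPT19}
also applies its type system to multiparty protocols; we do not reprove the
results about that application.

\section{Process Model}\label{s:proc}

We use the calculus of~\cite{CPPT19}. Let $x,y,z,u,\dots$ range over names and
$l_i$ over labels. A \emph{domain} $\omega$ is a constant $w$ or a variable
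$\alpha$. Index sets $I$ are finite and nonempty.

\begin{definition}[Processes]
\[
\begin{array}{rcl}
P&::=&\zero \;\mid\; P\,|\,Q \;\mid\; (\nu y)P \;\mid\; \fwd{x}{y}
\;\mid\; \out{x}{y}.P \;\mid\; x(y).P \;\mid\; !x(y).P\\
&\mid& x\triangleright\{l_i:P_i\}_{i\in I} \;\mid\; x\triangleleft l;P
\;\mid\; \out{x}{y@\omega}.P \;\mid\; x(y@\omega).P
\;\mid\; \out{x}{\omega}.P \;\mid\; x(\alpha).P
\end{array}
\]
\end{definition}

Restriction and the inputs bind $y$ or $\alpha$. We write $\bout{x}{y}.P$ for
$(\nu y)\out{x}{y}.P$, and similarly $\bout{x}{y@\omega}.P$. \emph{Structural
congruence} $\equiv$ is the least congruence that includes renaming of bound
names and variables, makes $|$ associative and commutative with unit $\zero$,
and satisfies
\begin{gather*}
(\nu x)\zero\equiv\zero \qquad
(\nu x)(\nu y)P\equiv(\nu y)(\nu x)P \qquad
\fwd{x}{y}\equiv\fwd{y}{x}\\
P\,|\,(\nu x)Q\equiv(\nu x)(P\,|\,Q)\quad\text{if $x$ is not free in $P$.}
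\end{gather*}
\emph{Reduction} is generated by five communication axioms and one forwarding
axiom, and is closed under $\equiv$, parallel composition and restriction:
\[
\begin{array}{rcll}
\out{x}{y}.P \,|\, x(z).Q &\to& P\,|\,Q\{y/z\}\\
\out{x}{y}.P \,|\, !x(z).Q &\to& P\,|\,Q\{y/z\}\,|\,!x(z).Q\\
\out{x}{y@\omega}.P \,|\, x(z@\omega').Q &\to& P\,|\,Q\{y/z\}\\
\out{x}{\omega}.P \,|\, x(\alpha).Q &\to& P\,|\,Q\{\omega/\alpha\}\\
x\triangleleft l_k;P \,|\, x\triangleright\{l_i:Q_i\}_{i\in I} &\to& P\,|\,Q_k & (k\in I)\\
(\nu x)(\fwd{x}{y}\,|\,P) &\to& P\{y/x\} & (x\neq y)
\end{array}
\]
In each case we say that the step is \emph{on $x$}. The condition $x\ne y$ always
holds for typed forwarders.

A process is \emph{guarded} if it starts with an input (possibly replicated),
an output, a branching or a selection. Its \emph{subject} is the name on which
that action occurs. A \emph{component} is a guarded process or a forwarder. We
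call $P$ \emph{live} if $P\equiv(\nu\tilde n)(G\,|\,R)$ with $G$ guarded and not
replicated. The next lemma is the usual fact about standard
forms~\cite{Milner99}, and is proved in Appendix~\ref{app:standard}.

\begin{lemma}[Standard Forms]\label{l:standard}
Let $P\equiv(\nu\tilde n)(G_1\,|\cdots|\,G_m)$, where the $G_i$ are components.
\begin{enumerate}
\item[(a)] Up to $\equiv$, the reducts of $P$ are obtained by applying a
communication axiom to two of the $G_i$, or by deleting a forwarder between $x$
and $y\ne x$, with $x\in\tilde n$, and replacing $x$ by $y$.
\item[(b)] $P$ is live if and only if some $G_i$ is guarded and not replicated.
\end{enumerate}
\end{lemma}

From now on we identify congruent processes, as the type system
of~\cite{CPPT19} does, and choose bound names apart from all others.

\section{Domain-Aware Session Types via Sets}\label{s:types}

\begin{definition}[Types]
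\[
A::=\one \mid A\lolli B \mid A\otimes B \mid \with\{l_i:A_i\}_{i\in I}
\mid \oplus\{l_i:A_i\}_{i\in I} \mid {!A} \mid @_\omega A
\mid \forall\alpha.A \mid \exists\alpha.A \mid \here\alpha.A
\]
\end{definition}

A sequent $\Omega;\Gamma;\Delta\vdash P::z{:}C[\omega]$ says that $P$
\emph{offers} a session $C$ on $z$ in domain $\omega$. The environments $\Gamma$
and $\Delta$ hold its \emph{shared} and \emph{linear} assumptions, each of the
form $x{:}A[\omega']$. The names declared in a sequent are distinct. The
environment $\Omega$ holds hypotheses $\omega_1\prec\omega_2$.

The accessibility judgment $\Omega\vdash\omega_1\prec\omega_2$ is a parameter.
We require only that it prove the hypotheses in $\Omega$ and be stable under
substitutions $\sigma$ of domains for variables:
\begin{equation}\label{eq:acc}
\text{if $\Omega\vdash\varphi$, and $\Omega'\vdash\psi\sigma$ for all
$\psi\in\Omega$, then $\Omega'\vdash\varphi\sigma$.}
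\end{equation}
This holds for the hypothesis rule together with any schematic rules, such as
reflexivity, transitivity or symmetry. Let $\acc$ be the reflexive and
transitive closure of $\prec$ under $\Omega$. We write $\omega\acc\Delta$ if
$\omega\acc\omega'$ for all $x{:}A[\omega']\in\Delta$. The sequent above is
\emph{well-formed} if $\omega\acc\Delta$.

\begin{definition}[Values]
For a set $X$, let $\M X=\mathbb{N}\times X$ be the set of pairs of a
\emph{cost} and a \emph{value}. Each type denotes a set:
\[
\begin{array}{l@{\qquad}l}
\sem{\one}=\{\bullet\} & \sem{!A}=\M\sem{A}\\
\sem{A\otimes B}=\sem{A}\times\sem{B} & \sem{A\lolli B}=\sem{A}\to\M\sem{B}\\
\sem{\oplus\{l_i:A_i\}_{i\in I}}=\{(i,a): i\in I,\ a\in\sem{A_i}\} &
\sem{\with\{l_i:A_i\}_{i\in I}}=\prod_{i\in I}\M\sem{A_i}\\
\multicolumn{2}{l}{\sem{@_\omega A}=\sem{\forall\alpha.A}=\sem{\exists\alpha.A}
=\sem{\here\alpha.A}=\sem{A}}
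\end{array}
\]
\end{definition}

These sets are nonempty and do not depend on the domains that occur in
types.\footnote{To admit empty choices, add to each $\oplus$ set a dummy element
on which rule $(\oplus\Lr)$ returns a fixed result.} We write $x\cdot y$ for
function application and $x\cdot k$ for the $k$-th entry of a tuple. Put
$\ret a=(0,a)$ and $1+(n,a)=(n+1,a)$. Sequencing adds costs:
\[
(x\gets e;\,f)=(m+n,b)\qquad\text{where } e=(m,a)\text{ and } f\{a/x\}=(n,b).
\]
Thus $(x\gets\ret a;\,f)=f\{a/x\}$. Moreover sequencing is associative,
independent steps commute, and a summand $1$ in either $e$ or $f$ can be moved
to the front.

\paragraph{Typing Rules}
Figures~\ref{f:struct} and~\ref{f:conn} list all the rules. We omit $\Omega$ and
$\Gamma$ where they do not change, and abbreviate $z{:}C[\omega]$ to $Z$. The
rules in the lower half of Figure~\ref{f:struct} are called \emph{silent}. The
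terms \emph{right rule} and \emph{left rule} always refer to
Figure~\ref{f:conn}. The free names of a typed process are declared in its
sequent.

The relation $\le$ is width subtyping~\cite{GH05}. For $J\subseteq I$,
\[
\with\{l_i:A_i\}_{i\in I}\le\with\{l_i:A_i\}_{i\in J}
\qquad\text{and}\qquad
\oplus\{l_i:A_i\}_{i\in J}\le\oplus\{l_i:A_i\}_{i\in I}.
\]
If $A\le B$, then $\iota:\sem{A}\to\sem{B}$ is the restriction of tuples or the
inclusion, respectively. If $A=B$, it is the identity. A composite of such maps
is again such a map.

The last column of the figures places no constraint on typing. It defines the
\emph{denotation} $\sem{\D}\in\M\sem{C}$ of a derivation $\D$ that offers $C$.
This is a function of the assumed names: a linear $x{:}A[\omega']$ ranges over
$\sem{A}$, and a shared $u{:}A[\omega']$ ranges over $\M\sem{A}$. Equations
between denotations are meant for all values of these names. Forwarders,
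requests to servers and left rules each pay one unit. The cost of a server's
body is stored, and is paid at each request.

\begin{figure}[t]
\footnotesize
\[
\begin{array}{l@{\quad}c@{\qquad}l}
\rl{\id}{}{x{:}A[\omega]\vdash\fwd{x}{z}::z{:}A[\omega]}{1+\ret x}
\rl{\cut}{\omega\acc\omega'\quad\omega'\acc\Delta_1\quad
 \Delta_1\vdash P::x{:}A[\omega']\quad\Delta_2,x{:}A[\omega']\vdash Q::Z}
 {\Delta_1,\Delta_2\vdash(\nu x)(P\,|\,Q)::Z}{x\gets e;\,f}
\rl{\cut^!}{\Gamma;\cdot\vdash P::y{:}A[\omega']\quad
 \Gamma,u{:}A[\omega'];\Delta\vdash Q::Z}
 {\Gamma;\Delta\vdash(\nu u)(!u(y).P\,|\,Q)::Z}{f\{e/u\}}
\rl{\cpy}{\omega\acc\omega'\quad u{:}A[\omega']\in\Gamma\quad
 \Delta,y{:}A[\omega']\vdash P::Z}
 {\Delta\vdash\bout{u}{y}.P::Z}{1+(y\gets u;\,e)}
\hline\\[-1ex]
\rl{\one\Lr}{\Delta\vdash P::Z}{\Delta,x{:}\one[\omega']\vdash P::Z}{e}
\rl{{\le}\Lr}{A\le B\quad\Delta,x{:}B[\omega']\vdash P::Z}
 {\Delta,x{:}A[\omega']\vdash P::Z}{e\{\iota x/x\}}
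\rl{{\le}\Rr}{A\le B\quad\Delta\vdash P::z{:}A[\omega]}
 {\Delta\vdash P::z{:}B[\omega]}{z\gets e;\,\ret\iota z}
\rl{\here\Lr}{\Delta,x{:}A\{\omega'/\alpha\}[\omega']\vdash P::Z}
 {\Delta,x{:}\here\alpha.A[\omega']\vdash P::Z}{e}
\rl{\here\Rr}{\Delta\vdash P::z{:}A\{\omega/\alpha\}[\omega]}
 {\Delta\vdash P::z{:}\here\alpha.A[\omega]}{e}
\end{array}
\]
\caption{Structural and silent rules. Here $Z=z{:}C[\omega]$, and $e,f$ are the
denotations of the first and second typing premises.}\label{f:struct}
\end{figure}

\begin{figure}[p]
\footnotesize
\[
\begin{array}{l@{\quad}c@{\quad}l}
\rl{\one\Rr}{}{\cdot\vdash\zero::z{:}\one[\omega]}{\ret\bullet}
\rl{{\lolli}\Rr}{\Delta,y{:}A[\omega]\vdash P::z{:}B[\omega]}
 {\Delta\vdash z(y).P::z{:}A\lolli B[\omega]}{\ret(y\mapsto e)}
\rl{{\lolli}\Lr}{\omega'\acc\Delta_1\quad\Delta_1\vdash P::y{:}A[\omega']\quad
 \Delta_2,x{:}B[\omega']\vdash Q::Z}
 {\Delta_1,\Delta_2,x{:}A\lolli B[\omega']\vdash\bout{x}{y}.(P\,|\,Q)::Z}
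 {1+(y\gets e;\,x\gets x\cdot y;\,f)}
\rl{\otimes\Rr}{\Delta_1\vdash P::y{:}A[\omega]\quad\Delta_2\vdash Q::z{:}B[\omega]}
 {\Delta_1,\Delta_2\vdash\bout{z}{y}.(P\,|\,Q)::z{:}A\otimes B[\omega]}
 {y\gets e;\,z\gets f;\,\ret(y,z)}
\rl{\otimes\Lr}{\Delta,y{:}A[\omega'],x{:}B[\omega']\vdash P::Z}
 {\Delta,x{:}A\otimes B[\omega']\vdash x(y).P::Z}
 {1+e\{a/y,b/x\}\text{ if }x=(a,b)}
\rl{\with\Rr}{\Delta\vdash P_i::z{:}A_i[\omega]\quad(i\in I)}
 {\Delta\vdash z\triangleright\{l_i:P_i\}_{i\in I}::z{:}\with\{l_i:A_i\}_{i\in I}[\omega]}
 {\ret(e_i)_{i\in I}}
\rl{\with\Lr}{k\in I\quad\Delta,x{:}A_k[\omega']\vdash P::Z}
 {\Delta,x{:}\with\{l_i:A_i\}_{i\in I}[\omega']\vdash x\triangleleft l_k;P::Z}
 {1+(x\gets x\cdot k;\,e)}
\rl{\oplus\Rr}{k\in I\quad\Delta\vdash P::z{:}A_k[\omega]}
 {\Delta\vdash z\triangleleft l_k;P::z{:}{\oplus}\{l_i:A_i\}_{i\in I}[\omega]}
 {z\gets e;\,\ret(k,z)}
\rl{\oplus\Lr}{\Delta,x{:}A_i[\omega']\vdash P_i::Z\quad(i\in I)}
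 {\Delta,x{:}{\oplus}\{l_i:A_i\}_{i\in I}[\omega']\vdash
  x\triangleright\{l_i:P_i\}_{i\in I}::Z}
 {1+e_k\{a/x\}\text{ if }x=(k,a)}
\rl{!\Rr}{\cdot\vdash P::y{:}A[\omega]}
 {\cdot\vdash\bout{z}{u}.!u(y).P::z{:}{!A}[\omega]}{\ret e}
\rl{!\Lr}{\Gamma,u{:}A[\omega'];\Delta\vdash P::Z}
 {\Gamma;\Delta,x{:}{!A}[\omega']\vdash x(u).P::Z}{1+e\{x/u\}}
\rl{@\Rr}{\omega\prec\omega''\quad\omega''\acc\Delta\quad\Delta\vdash P::y{:}A[\omega'']}
 {\Delta\vdash\bout{z}{y@\omega''}.P::z{:}@_{\omega''}A[\omega]}{e}
\rl{@\Lr}{\Omega,\omega'\prec\omega'';\Gamma;\Delta,y{:}A[\omega'']\vdash P::Z}
 {\Omega;\Gamma;\Delta,x{:}@_{\omega''}A[\omega']\vdash x(y@\omega'').P::Z}
 {1+e\{x/y\}}
\rl{\forall\Rr}{\Omega,\omega\prec\alpha;\Gamma;\Delta\vdash P::z{:}A[\omega]}
 {\Omega;\Gamma;\Delta\vdash z(\alpha).P::z{:}\forall\alpha.A[\omega]}{e}
\rl{\forall\Lr}{\omega'\prec\omega''\quad
 \Delta,x{:}A\{\omega''/\alpha\}[\omega']\vdash P::Z}
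 {\Delta,x{:}\forall\alpha.A[\omega']\vdash\out{x}{\omega''}.P::Z}{1+e}
\rl{\exists\Rr}{\omega\prec\omega''\quad
 \Delta\vdash P::z{:}A\{\omega''/\alpha\}[\omega]}
 {\Delta\vdash\out{z}{\omega''}.P::z{:}\exists\alpha.A[\omega]}{e}
\rl{\exists\Lr}{\Omega,\omega'\prec\alpha;\Gamma;\Delta,x{:}A[\omega']\vdash P::Z}
 {\Omega;\Gamma;\Delta,x{:}\exists\alpha.A[\omega']\vdash x(\alpha).P::Z}{1+e}
\end{array}
\]
\caption{Right and left rules. The typing premises denote $e$ and $f$, or $e_i$.
In $(\forall\Rr)$ and $(\exists\Lr)$, the variable $\alpha$ is not free in the
conclusion.}\label{f:conn}
\end{figure}

The two rules for $\here$ are invertible (Appendix~\ref{app:here}). We may
therefore identify a linear or offered $x{:}\here\alpha.A[\omega]$ with
$x{:}A\{\omega/\alpha\}[\omega]$ without changing the derivable sequents. We do
so, and ignore these two rules below.

\paragraph{Discussion and Examples}

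\begin{example}
The derivation for $\mathit{Twice}$ in \S\,\ref{s:intro} denotes
$\ret((m,\bullet)\mapsto(3+2m,\bullet))$. Assume $w\prec\mathtt{sec}$. The body
$S=(\nu v)(\bout{v}{s@\mathtt{sec}}.\zero\,|\,v(s@\mathtt{sec}).\zero)$ performs
one migration. It offers $y{:}\one[w]$ and denotes $(1,\bullet)$. Hence the
closed program
\[
(\nu z)\bigl(\mathit{Twice}\;|\;\bout{z}{x}.(\bout{x}{u}.!u(y).S\,|\,\zero)\bigr)
\]
denotes $(6,\bullet)$. It runs for six steps: two to hand over the server, two
requests, and two migrations.
\end{example}

Two points about the relation to~\cite{CPPT19} need attention. First, that paper
does not display $(\one\Rr)$, $(\one\Lr)$, $(\otimes\Lr)$ or $({\lolli}\Lr)$. We
take them from~\cite{CP10}, with domains that match the displayed right rules.
The check $\omega'\acc\Delta_1$ in $({\lolli}\Lr)$ is forced by Theorem~3.6
of~\cite{CPPT19}: without it, a well-formed conclusion can have an ill-formed
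first premise. For the same reason we use the $(\cut)$ of Figure~1 of that
paper, rather than the variant in its running text. Progress and termination do
not depend on these choices. They hold in particular for the total accessibility
relation, under which all checks are void.

Second, the \emph{published system} has $({\le}\Lr)$ only for $\with$ and
$({\le}\Rr)$ only for $\oplus$. These are its rules $(\with\Lr_2)$ and
$(\oplus\Rr_2)$, which also yield our selection rules from its one-label ones.
We have added the two mirror images, for the following reason.

\begin{example}[Failure of preservation in the published system]\label{ex:counter}
Let $B=\with\{a:\one,b:\one\}$ and $B'=\with\{a:\one\}$. Rules $(\id)$ and
$(\with\Lr_2)$ give $x{:}B[w]\vdash\fwd{x}{z}::z{:}B'[w]$. So the left side of
\[
(\nu x)\bigl(x\triangleright\{a:\zero,b:\zero\}\;|\;\fwd{x}{z}\bigr)
\;\to\; z\triangleright\{a:\zero,b:\zero\}
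\]
offers $z{:}B'[w]$. The right side does not. Its branching must be typed by
$(\with\Rr)$, which puts both labels in the type of $z$, and no published rule
removes a label from an offered $\with$ type.
\end{example}

\section{Technical Results}\label{s:results}

\begin{lemma}[Substitution]\label{l:subst}
Names in a derivation can be renamed injectively, and $\Gamma$ can be enlarged.
If $\Omega;\Gamma;\Delta\vdash P::Z$, and $\Omega'\vdash\psi\sigma$ for all
$\psi\in\Omega$, then
$\Omega';\Gamma\sigma;\Delta\sigma\vdash P\sigma::Z\sigma$. Apart from the
renaming, these operations leave the denotation unchanged.
\end{lemma}
\begin{proof}
Apply the operation throughout the derivation, keeping bound names and variables
fresh. Accessibility premises survive by~\eqref{eq:acc}, and denotations do not
mention domains.
\end{proof}

\paragraph{Derivations as Lists}
A \emph{thread} is a derivation that ends in $(\id)$, $(\cpy)$, a right rule or a
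left rule, followed only by silent rules. That rule is its \emph{head}. The
process of a thread is $\zero$ or a single component, possibly under the
restriction of the name that it is about to send.

A \emph{chain} $\D_1;\dots;\D_n$ is a derivation
$\cut(\D_1,\cut(\D_2,\dots\cut(\D_{n-1},\D_n)\dots))$, where each cut is
$(\cut)$ or $(\cut^!)$. An entry that is the first premise of a $(\cut^!)$ is a
\emph{server}, and we say that it offers the shared name bound by that rule. The
other entries are \emph{linear}. Let $\Delta_i$ be the linear environment of
$\D_i$, and let $\omega_i$ be the domain in which it offers. Reading off the two
cut rules, a list of derivations under $\Omega$ is a chain that assumes
$\Gamma;\Delta$ and offers $z{:}C[\omega]$ exactly when the following hold.
\begin{description}
\item[(C1)] The last entry is linear and offers $z{:}C[\omega]$. The linear
assumptions of the entries are those in $\Delta$ and those offered by the other
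linear entries. Each is assumed exactly once, and only after it is offered.
Servers have no linear assumptions. The shared assumptions of an entry are
$\Gamma$ and those offered by earlier servers.
\item[(C2)] $\omega\acc\omega_i\acc\Delta_i$ for every linear entry $\D_i$ with
$i<n$.
\end{description}
The process of a chain is the parallel composition of the processes of its
entries, with servers under their replicated inputs, and with the names offered
by $\D_1,\dots,\D_{n-1}$ restricted. A restricted linear name has one
\emph{provider} and one \emph{client}. To compute the denotation, evaluate the
entries in order. A linear name gets the value of its provider, and a shared
name gets the whole denotation of its server. The result is the sum of the costs
of the linear entries, paired with the value of the last one.

\begin{lemma}[Chains]\label{l:chain}
The following changes keep the conclusion and the denotation.
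\begin{enumerate}
\item[(a)] Any derivation can be replaced by a chain whose linear entries are
threads.
\item[(b)] In a chain, the provider and the client of a linear name can be
joined by $(\cut)$ into one entry, placed at the position of the client.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use induction on the derivation. If the last rule is neither silent nor a
cut, we already have a thread. If it is $(\cut^!)$, put the first premise in
front of the chain for the second. If it is $(\le\!\Lr)$, apply it to the entry
that holds the assumption concerned. If it is $(\one\Lr)$ or $(\le\!\Rr)$, apply
it to the last entry. None of this affects (C2).

If the last rule is $(\cut)$, with $\omega\acc\omega'\acc\Delta_1$, concatenate
the chains for the two premises, weakening the second by the servers of the
first. We must check (C2) for the entries of the first chain. Their domains are
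accessible from $\omega'$, and hence from $\omega$. The only other new obligation
concerns the last of them, which offers in $\omega'$. Each of its linear
assumptions is in $\Delta_1$ or is offered by an earlier entry, and so is
accessible from $\omega'$. In every case the entries are evaluated to the same
result as before.

(b) Let $\D_i$ be the provider and $\D_j$ the client. Move $\D_i$ to just before
$\D_j$, weakening it by the servers that it passes. No entry in between depends
on it, so (C1), (C2) and the denotation are unaffected. By (C2) we have
$\omega_j\acc\omega_i\acc\Delta_i$; for the first relation, use (C2) at $j$ if
$j<n$, and at $i$ if $j=n$. These are the side conditions of $(\cut)$, and they
also give (C2) for the joined entry.
\end{proof}

\paragraph{Type Safety and Termination}
Call a $(\cut)$ on $x$ between two threads \emph{active} if one of them is a
forwarder with $x$ as an end, or if the provider's head is a right rule and the
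client's head is a left rule on $x$.

\begin{lemma}[Active Cuts]\label{l:active}
Let $\D$ be an active cut on $x$. Its process has exactly one reduct by a step
on $x$. This reduct has a derivation $\D'$ with the same environments and offered
session, and $\sem{\D}=1+\sem{\D'}$.
\end{lemma}
\begin{proof}
Let the cut offer $z$ in $\omega$, and let $x$ live in $\omega'$. Thus
$\omega\acc\omega'\acc\Delta_1$, where $\Delta_1$ is the provider's linear
environment. Silent rules that end the two threads and do not concern $x$ can be
moved below the cut, and later reapplied to $\D'$. This keeps the denotation. It
also keeps the side conditions, since no domain changes and $\Delta_1$ can only
lose assumptions. So we assume that there are no such rules.

Suppose that the provider is $\fwd{y}{x}$ and the client denotes $f$. The type of
$y$ is equal to, or a subtype of, the type of $x$. Rename $x$ to $y$ in the
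client and apply $({\le}\Lr)$ if needed. Then
$\sem{\D}=1+f\{\iota y/x\}=1+\sem{\D'}$.

Suppose that the client is $\fwd{x}{z}$ and the provider denotes $e$. Then
$\omega=\omega'$. Rename $x$ to $z$ in the provider and apply $({\le}\Rr)$ if
needed. Then $\sem{\D}=1+(z\gets e;\,\ret\iota z)=1+\sem{\D'}$. If both of these
cases apply, both reducts are $\fwd{y}{z}$.

Otherwise, the heads are the right and left rules for the same connective, since
subtyping does not change the connective. For a choice, the direction of $\le$
ensures that the selected label is one of the branches. Subtyping changes
neither the type nor the value of that branch, so we may ignore it. The table
lists all cases. The premises for $P$, $Q$ and $R$ denote $e$, $f$ and $g$,
with subscripts for branches.
\[
\small
\begin{array}{c|l|l|l|l}
&\text{provider}&\text{client}&\text{reduct}&\sem{\D'}\\\hline
\lolli & x(y).P & \bout{x}{y}.(R\,|\,Q) & (\nu y)(R\,|\,(\nu x)(P\,|\,Q))
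 & y\gets g;\,x\gets e;\,f\\
\otimes & \bout{x}{y}.(R\,|\,P) & x(y).Q & (\nu y)(R\,|\,(\nu x)(P\,|\,Q))
 & y\gets g;\,x\gets e;\,f\\
\with & x\triangleright\{l_i:P_i\} & x\triangleleft l_k;Q & (\nu x)(P_k\,|\,Q)
 & x\gets e_k;\,f\\
\oplus & x\triangleleft l_k;P & x\triangleright\{l_i:Q_i\} & (\nu x)(P\,|\,Q_k)
 & x\gets e;\,f_k\\
! & \bout{x}{u}.!u(y).P & x(u).Q & (\nu u)(!u(y).P\,|\,Q) & f\{e/u\}\\
@ & \bout{x}{y@\omega''}.P & x(y@\omega'').Q & (\nu y)(P\,|\,Q) & y\gets e;\,f\\
\forall & x(\alpha).P & \out{x}{\omega''}.Q & (\nu x)(P\{\omega''/\alpha\}\,|\,Q)
 & x\gets e;\,f\\
\exists & \out{x}{\omega''}.P & x(\alpha).Q & (\nu x)(P\,|\,Q\{\omega''/\alpha\})
 & x\gets e;\,f
\end{array}
\]
We obtain $\D'$ by cutting the premises together, as the reduct shows. In the
last three rows, one premise has an extra hypothesis $\omega'\prec\omega''$ or
$\omega'\prec\alpha$, while the opposite rule proves
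$\Omega\vdash\omega'\prec\omega''$. Lemma~\ref{l:subst} removes the hypothesis,
with $\sigma$ the identity or $\{\omega''/\alpha\}$. By freshness of $\alpha$,
this changes only the process and the type of $x$.

Next we check the side conditions of the new cuts. Row $!$ uses $(\cut^!)$, which
has none. In row $@$, rule $(@\Rr)$ gives
$\omega\acc\omega'\prec\omega''\acc\Delta_1$. All other new cuts are in
$\omega'$, and their first premises assume only parts of $\Delta_1$ and possibly
$y$, which lives in $\omega'$. The one exception is $R$ in row $\lolli$, which is
covered by the check in $({\lolli}\Lr)$.

Finally, substitute the result of the right rule for $x$ in the denotation of the
left rule. In each row this gives $1$ plus the last column. For instance, in row
$\lolli$,
\[
\sem{\D}=\bigl(x\gets\ret(y\mapsto e);\ 1+(y\gets g;\,x\gets x\cdot y;\,f)\bigr)
=1+(y\gets g;\,x\gets e;\,f),
\]
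and in row $!$ we have $\sem{\D}=(x\gets\ret e;\ 1+f\{x/u\})=1+f\{e/u\}$.
\end{proof}

\begin{theorem}[Type Preservation]\label{t:pres}
If $\D$ derives $\Omega;\Gamma;\Delta\vdash P::z{:}C[\omega]$ and $P\to Q$, then
some $\D'$ derives $\Omega;\Gamma;\Delta\vdash Q::z{:}C[\omega]$. Moreover,
$\D'$ can be chosen so that $\sem{\D}=1+\sem{\D'}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:chain}(a), let $\D$ be a chain whose linear entries are threads.
By Lemma~\ref{l:standard}, the step is a communication between two entries or
the elimination of a forwarder.

Suppose that the step is on a linear name $x$. Either $x$ is the subject of two
entries, or it is a restricted end of a forwarder. In both cases (C1) shows that
$x$ has a provider and a client, and occurs in no other entry. Join them by
Lemma~\ref{l:chain}(b). The resulting cut is active, and the step is its step on
$x$. Replace this entry by the derivation from Lemma~\ref{l:active}.

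Suppose that the step is on a shared name $u$. It then involves the server
$!u(y).R$, whose body denotes $e$, and a later thread $\bout{u}{y}.R'$ with head
$(\cpy)$, whose premise denotes $f$. Replace that head by a $(\cut)$ between the
server's body, suitably weakened, and the premise. The first side condition of
this cut is that of $(\cpy)$. The second is void, because the body has no linear
assumptions. The process of the entry becomes $(\nu y)(R\,|\,R')$, as the step
requires. In the chain $u$ has the value $e$, so the denotation of the head
changes from $1+(y\gets e;\,f)$ to $y\gets e;\,f$.

In both cases one linear entry loses one unit of cost, and keeps its
environments, its offered session and its value. The same is therefore true of
the chain.
\end{proof}

\begin{theorem}[Global Progress]\label{t:prog}
Let $\D$ derive $\Omega;\cdot;\cdot\vdash P::z{:}\one[\omega]$. If $P$ is live, or
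if $\sem{\D}$ has positive cost, then $P\to Q$ for some $Q$.
\end{theorem}
\begin{proof}
Again let $\D$ be a chain whose linear entries are threads. Suppose that some
thread has a head that is not a right rule, and take the first one. All its
assumptions are offered by earlier entries, because $\Gamma$ and $\Delta$ are
empty. If its head is $(\cpy)$, it communicates with a server. Otherwise its head
is $(\id)$ or a left rule, and acts on some linear assumption $x$. The provider
of $x$ comes earlier, so its head is a right rule. The two threads form an active
cut, and $P$ reduces by Lemmas~\ref{l:chain}(b) and~\ref{l:active}.

Suppose instead that all heads are right rules. A thread that offers $\one$ then
has head $(\one\Rr)$, so all its linear assumptions have type $\one$. The last
thread offers $\one$, and every other thread offers an assumption of a later one.
Going backwards along the chain, all heads are $(\one\Rr)$. So the cost is $0$,
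and the only components of $P$ are servers. By Lemma~\ref{l:standard}, $P$ is not
live. This contradicts the hypothesis.
\end{proof}

\begin{theorem}[Termination]\label{t:term}
If $\Omega;\Gamma;\Delta\vdash P::z{:}C[\omega]$, then there is no infinite
reduction sequence from $P$.
\end{theorem}
\begin{proof}
The sets $\sem{A}$ are nonempty, so we can fix values for the names in $\Gamma$
and $\Delta$. A derivation for $P$ then has a cost $n\in\mathbb{N}$. By
Theorem~\ref{t:pres}, no reduction sequence from $P$ has more than $n$ steps.
\end{proof}

Theorems~\ref{t:pres} and~\ref{t:prog} also show that the count is exact for
closed programs.

\begin{corollary}
If $\D$ derives $\Omega;\cdot;\cdot\vdash P::z{:}\one[\omega]$ and
$\sem{\D}=(n,\bullet)$, then every maximal reduction sequence from $P$ has exactly
$n$ steps.
\end{corollary}

\paragraph{Domain Preservation}
Part (a) below is Theorem~3.6 of~\cite{CPPT19}. Theorem~3.7 of that paper says
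that the channel connecting two composed processes is still typed in an
accessible domain after a step. A step can create a second channel and move
assumptions between the two sides, so in part (b) we state this for all private
channels at once.

\begin{theorem}[Domain Preservation]\label{t:dom}
Let $\D$ derive $\Omega;\Gamma;\Delta\vdash P::z{:}C[\omega]$.
\begin{enumerate}
\item[(a)] If this sequent is well-formed, then so is every sequent in $\D$.
\item[(b)] If $P\to^{*}Q$, then $\Omega;\Gamma;\Delta\vdash Q::z{:}C[\omega]$ is
derived by a chain of threads and servers. For each restricted linear name $x$ of
the chain, its provider offers and its client assumes the same $x{:}B[\omega'']$.
If the client offers in $\omega'$, then $\Omega\vdash\omega\acc\omega'$ and
$\Omega\vdash\omega'\acc\omega''$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Read each rule upwards, noting that $\Omega$ only grows. Rules $(\cut)$,
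$(\cpy)$, $({\lolli}\Lr)$ and $(@\Rr)$ contain the required checks. In $(@\Lr)$
we have $\omega\acc\omega'\prec\omega''$. The first premise of $(\cut^!)$ has no
linear assumptions. In every other case the offered domain is unchanged, and each
linear assumption of a premise lives in that domain or in the domain of a linear
assumption of the conclusion.

(b) Apply Theorem~\ref{t:pres} and Lemma~\ref{l:chain}(a), and read off (C1) and
(C2).
\end{proof}

\begin{remark}[The published system]\label{r:published}
Every published derivation is also one of ours, so
Theorems~\ref{t:prog},~\ref{t:term} and~\ref{t:dom}(a) apply to the published
system as they stand. Our proof creates new instances of subtyping only in the
two forwarder cases of Lemma~\ref{l:active}. The published system is therefore
preserved by every \emph{communication} step, and Example~\ref{ex:counter} shows
that this cannot be extended to all forwarding steps. An alternative repair is to
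delete $({\le}\Lr)$ and $({\le}\Rr)$ and keep the selection rules of
Figure~\ref{f:conn}. All our proofs work unchanged for that system.
\end{remark}

\section{Related Work}\label{s:related}

The calculus, its types and the four guarantees are due to Caires, P\'erez,
Pfenning and Toninho~\cite{CPPT19}, building on~\cite{CP10,CPT16}. The reducts in
the table of Lemma~\ref{l:active} are the familiar principal cut reductions.
Arranging processes so that providers precede clients is standard in
configuration typings~\cite{PG15,DHP18}, and our progress argument is of the kind
used there. We apply this arrangement directly to $\pi$-calculus derivations, and
add (C2) to account for domains.

The termination proofs that we know for such calculi with unrestricted servers
take one of two routes. The first is a logical
relation~\cite{PCPT14,CPPT13}; a recent semantic version is due to Gollamudi et
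al.~\cite{GJYB25}. It requires a type-indexed family of predicates on processes,
closure lemmas for them, and a fundamental theorem. The second transfers
normalization from elsewhere, by cut elimination~\cite{Wadler14} or by an encoding
into a typed $\lambda$-calculus~\cite{TY18}. Nantes, Olarte and
Ventura~\cite{NOV21} likewise derive the safety of another domain-aware calculus
from cut elimination. In our proof, termination needs no argument about processes
beyond the one for preservation. It adds only the last column of the rules and of
the table.

Numerical measures for sessions are known in more restricted settings. Dal Lago
and Di Giamberardino~\cite{DD11} assign weights to derivations in soft linear
logic, which limits the use of servers. Das, Hoffmann and Pfenning~\cite{DHP18}
bound work through annotations in types. Paulus, P\'erez and
Nantes-Sobrinho~\cite{PPN23} compare weight-based and logical termination
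disciplines, through translations from a third session calculus. Our measure
needs no annotation and applies to every typable process.

The method of measuring reductions by functionals comes from Gandy~\cite{Gandy80}
and de~Vrijer~\cite{deVrijer87}. The construction $\mathbb{N}\times X$ is the cost
monad used in the analysis of functional programs~\cite{DLR15,CLD20}. Without
costs, our denotation is the usual functional reading of a sequent proof
(cf.~\cite{TY18}). De Carvalho and Tortora de Falco~\cite{CT16} compute exact
reduction lengths for linear logic nets in a relational model. We claim none of
these ideas. Our contribution is the observation that the cost monad satisfies
\eqref{eq:main} for process reduction itself, and the short proof that results.
We know of no earlier termination proof of this form for logical session types.

\section{Concluding Remarks}\label{s:concl}

We have obtained the correctness of domain-aware session types from a list
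representation of derivations and one equation. The two concerns of the type
system separate cleanly: the denotation ignores domains, and accessibility is
carried by condition (C2). Taking all domains equal gives the same proof for the
propositional system without domains.

Our theorems apply to any well-typed composition of a multiparty \emph{medium}
with its participants. The question of which mediums are
typable~\cite[Theorems 4.11 and 4.12]{CPPT19} is a separate one, and we make no
claim about it. We note only that a medium relays each payload with a forwarder,
while $(\id)$ requires both ends to share a domain, so messages between distinct
domains appear to need a further rule. Our interpretation also relies on
induction over types, and does not cover impredicative polymorphism or recursive
types.

\appendix
\section{Appendix}\label{app}

\subsection{Proof of Lemma~\ref{l:standard}}\label{app:standard}

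To put a process in \emph{standard form}, rename bound names apart and move all
unguarded restrictions to the front. Then erase the unused ones among them, and
all unguarded occurrences of $\zero$. Using an axiom of $\equiv$ in any context
changes this form only by reordering, by renaming bound names, by reversing a
forwarder, or by applying $\equiv$ beneath a guard. In particular, no axiom
unfolds a replication. These changes affect neither the condition in (b) nor, up
to $\equiv$, the set of processes described in (a). This proves (b).

Each process described in (a) is a reduct, by the reduction rules. The converse
follows by induction on the derivation of the reduction. It holds for the six
axioms, and it persists when a restriction or a parallel process is added. It is
invariant under $\equiv$ by the previous paragraph. \qed

\subsection{Invertibility of the Rules for $\here$}\label{app:here}

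Suppose that a derivable sequent has $x{:}\here\alpha.A[\omega]$ as a linear
assumption or as its offered session. Follow this assignment upwards through the
derivation, replacing it by $x{:}A\{\omega/\alpha\}[\omega]$. Side conditions are
unaffected, since the domain stays the same and no new variable becomes free. A
path can end in only two ways. If it ends at the $\here$ rule that introduced the
assignment, delete that rule. If it ends at $(\id)$, use $(\id)$ at type
$A\{\omega/\alpha\}$, followed by the $\here$ rule for the other end of the
forwarder. The result derives the unfolded sequent, and uses no new instance of
subtyping. \qed

\end{document}
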